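\documentclass[aps,prd,tightenlines,nofootinbib,floatfix,12pt]{revtex4-2}

\usepackage{amsmath,amssymb,xspace}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\znbb}{\ensuremath{0\nu\beta\beta}\xspace}
\newcommand{\nuMSM}{$\nu_M{\rm SM}$\xspace}
\newcommand{\M}{\mathcal M}
\newcommand{\mh}{\hat m}
\newcommand{\meV}{\,{\rm meV}}

\begin{document}

\title{No-lose theorems for Majorana neutrinos beyond dimension-5 operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If neutrino masses come only from dimension-5 operators, certain pairs of $\Delta L=2$ amplitudes cannot both vanish. Singlet neutrinos can cancel light neutrino exchange and evade this no-lose theorem. We extend it to singlets of arbitrary mass and mixing. For any number of singlets, we find the optimal mixing-independent lower bound on each amplitude over a range of neutrino virtualities. At a single virtuality, the $ee$, $\mu e$ and $\mu\mu$ amplitudes cannot all vanish in the seesaw with three singlets, while they can with four. For two singlets, we derive an exact relation between neutrinoless double beta decay and $\mu^-\to e^+$ conversion. It shows that, under an explicit condition on their form factors, the two processes cannot both be absent. The numerical bounds hold for all $CP$ phases and throughout the $3\sigma$ ranges of the oscillation parameters.
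\end{abstract}

\maketitle

\section{Introduction}

Majorana neutrino masses can be described by adding dimension-5 operators to the Standard Model (SM). Following Ref.~\cite{DGGL}, we call this theory the \nuMSM. Its lepton number violating (LNV) amplitudes with two charged leptons are proportional to the entries of
\beq\label{mhat}
\mh_{\alpha\beta}=\sum_{i=1}^3 m_i\,U_{\alpha i}U_{\beta i}\,,\qquad m_{\alpha\beta}=|\mh_{\alpha\beta}|\,,
\eeq
where $U$ is the lepton mixing matrix. Neutrinoless double beta decay (\znbb) measures $m_{ee}$. This entry is bounded from below for inverted ordering (IO), but it can vanish for normal ordering (NO)~\cite{Penedo}.

Dery, Gori, Grossman and Ligeti~\cite{DGGL} observed that a second channel can close this gap. For the central values of their input parameters, they found $m_{ee}+m_{\mu e}>0.7\meV$, and that $m_{ee}$ and $m_{\mu\mu}$ do not vanish together. Null results could then exclude the \nuMSM, in principle. Their bound on $m_{ee}+m_{\mu e}$ is lost when the inputs vary by $2\sigma$. The exceptional points form one of the known two-zero textures~\cite{FGM,Kitagawa}.

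This no-lose theorem assumes that the states which generate neutrino masses do not otherwise contribute to the amplitudes. The seesaw mechanism need not satisfy this assumption. Light singlets screen \znbb~\cite{Blennow}, and two singlets can cancel it exactly, for either ordering~\cite{Asaka1}. It is therefore natural to ask whether singlets can hide the other channels at the same time.

Several parts of this question have been studied. A cancellation in one isotope generally leaves a signal in another~\cite{Pascoli,Asaka2}. Ref.~\cite{Abada} constrained all six effective masses in the presence of GeV-scale singlets, and Ref.~\cite{LongRange} correlated \znbb with $\mu^-\to e^+$ conversion in seesaw models. Singlet exchange in same-sign $WW$ scattering, including interference, was analyzed in Refs.~\cite{Fuks,Schubert}. The spectral form of the LNV propagator is discussed in Ref.~\cite{Lu}. To our knowledge, the lower bounds derived below have not appeared before.

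\begin{table}[t]
\tabcolsep 8pt
\begin{tabular}{c|c}
\hline\hline
Parameter & Range\\
\hline
$s_{12}^2$ & $0.285$ -- $0.325$\\
$s_{23}^2$ & $0.44$ -- $0.59$\\
$s_{13}^2$ & $0.0200$ -- $0.0245$\\
$\Delta m^2_{21}/{\rm meV}^2$ & $72$ -- $77$\\
$|\Delta m^2_{3\ell}|/{\rm meV}^2$ & $2450$ -- $2600$\\
\hline\hline
\end{tabular}
\caption{Input ranges, with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and $\ell=1$ (NO) or $\ell=2$ (IO). They contain the $3\sigma$ ranges of the NuFIT~7.0 ``ATM-IC23'' fit~\cite{NuFIT} for both orderings. All phases are left free.}
\label{tab:values}
\end{table}

As in Ref.~\cite{DGGL}, we work at tree level, and the results are statements of principle: apart from \znbb, the required sensitivities are far out of reach. Numerical bounds hold for all parameters in Table~\ref{tab:values}, varied independently.

Section~\ref{sec:setup} defines the amplitudes. Section~\ref{sec:general} proves three statements for a general number of singlets. Section~\ref{sec:two} treats two singlets with process-dependent form factors. The no-lose theorems follow in Section~\ref{sec:nolose}, and Section~\ref{sec:conclusion} summarizes them.

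\section{Effective Majorana masses with singlet neutrinos}
\label{sec:setup}

We add $n$ singlet fermions to the \nuMSM. The new mass eigenstates have masses $0<M_1\le\dots\le M_n$ and couple to flavor $\alpha$ with mixing $\Theta_{\alpha I}$. Neglecting the $m_i$ in propagator denominators, $\mh_{\alpha\beta}$ is replaced in an LNV amplitude by
\beq\label{Mdef}
\M_{\alpha\beta}=\mh_{\alpha\beta}+\sum_{I=1}^n M_I\,\Theta_{\alpha I}\Theta_{\beta I}\,K(M_I)\,.
\eeq
The form factor $K$ depends on the process and is normalized to $K(0)=1$. With $A_{\alpha I}=i\sqrt{M_I}\,\Theta_{\alpha I}$, this becomes
\beq\label{master}
\M=m_L+AfA^T,\qquad m_L=\mh-AA^T,\qquad f={\rm diag}(f_I)\,,\quad f_I=1-K(M_I)\,.
\eeq
Here $m_L$ is the active block of the full mass matrix, generated by the dimension-5 operators. By ``the seesaw'' we mean the renormalizable theory, $m_L=0$. In it $\mh=AA^T$, the relation behind the Casas--Ibarra parametrization~\cite{CI}. No expansion in $\Theta$ has been made.

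Conversely, any symmetric $\mh$ and any $\Theta$ with operator norm $\|\Theta\|<1$ arise from some mass matrix. Set $N=(1-\Theta\Theta^\dagger)^{1/2}$, factorize $N^{-1}\mh\,(N^{-1})^T=U_0\,{\rm diag}(m_i)\,U_0^T$ with $U_0$ unitary, and take $U=NU_0$. The rows of $(U,\Theta)$ are then orthonormal and extend to a unitary matrix. The examples below, which show that our bounds are optimal, are thus realized whenever $\|\Theta\|<1$. We do not impose other experimental limits on them.

If the exchanged neutrino has a definite spacelike momentum, with $z=-p_\nu^2>0$, then
\beq\label{fz}
K(M)=\frac{z}{z+M^2}\,,\qquad f_I=\frac1{1+z/M_I^2}\,,
\eeq
for all flavors, and we write $\M(z)$. This is the case in $\ell^-_\alpha\ell^-_\beta\to W^-W^-$ and its inverse, at the angle where the two momentum transfers are equal. There $z$ is set by the collision energy. In nuclear processes the momentum is integrated over, and $K$ differs from one process to another.

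The general statements do not require $U$ to be unitary. When we express them through oscillation parameters, we neglect the ${\cal O}(\Theta^2)$ deviation from unitarity. Table~\ref{tab:values} then gives
\begin{gather}
|U_{e1}|^2>0.655\,,\quad 0.278<|U_{e2}|^2<0.32\,,\quad |U_{\mu3}|^2>0.429\,,\quad |U_{\tau3}|^2>0.399\,,\nonumber\\
|U_{\mu2}|<0.702\,,\quad |U_{e3}U_{\mu3}|<0.121\,,\quad 0.255<|U_{\tau1}|<0.537\,.\label{Ubounds}
\end{gather}
We used $|U_{\mu2}|\le c_{12}c_{23}+s_{12}s_{23}s_{13}$, and that $|U_{\tau1}|$ lies between $s_{12}s_{23}\mp c_{12}c_{23}s_{13}$.

\section{General statements}
\label{sec:general}

The first statement concerns a range of virtualities, $0<z_1\le z\le z_2$. Define
\beq\label{Gdef}
G=\sum_{I=1}^n\ln\frac{y_I+y_0}{y_I-y_0}\,,\qquad y_0=\sqrt{\frac{z_1}{z_2}}\,,\qquad y_I=\sqrt{\frac{z_1+M_I^2}{z_2+M_I^2}}\,,
\eeq
with $z_1<z_2$. Each term in $G$ decreases with $M_I$.

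\begin{enumerate}
\item Let $\Delta(z)$ be an entry or a minor of $\M(z)$, and let $\Delta_0$ be the same entry or minor of $\mh$. For any $n$, $m_L$ and $\Theta$,
\beq\label{cheb}
\max_{z_1\le z\le z_2}|\Delta(z)|\ \ge\ \frac{|\Delta_0|}{\cosh G}\,.
\eeq
The same holds with $|\Delta|$ and $|\Delta_0|$ replaced by sums of several such moduli. For distinct $M_I$, the bound is attained for each entry and each principal minor.
\end{enumerate}

The proof uses the classical Chebyshev--Markov rational functions~\cite{BEZ}, whose extremal property we rederive for completeness. In Eq.~\eqref{master}, each $f_I$ multiplies a matrix of rank one, so $\Delta$ is at most linear in each $f_I$. Hence $\Delta$ belongs to the space ${\cal R}$ of functions
\beq
\frac{P(z)}{D(z)}\,,\qquad D(z)=\prod_I\Big(1+\frac z{M_I^2}\Big)\,,\qquad \deg P\le n\,.
\eeq
At $z=0$ all $f_I$ equal one, so this rational function takes the value $\Delta_0$.

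Put $y^2=(z_1-z)/(z_2-z)$ and
\beq
T(z)=\frac12\bigg[\prod_I\frac{y_I-y}{y_I+y}+\prod_I\frac{y_I+y}{y_I-y}\bigg].
\eeq
This is a polynomial of degree $n$ in $y^2$, divided by $\prod_I(y_I^2-y^2)$. Since $y_I^2-y^2$ is a constant times $(z+M_I^2)/(z_2-z)$, we have $T\in{\cal R}$. Also $T(0)=\cosh G$. On the interval, $y=i\xi$ with $\xi$ running from $0$ to $\infty$, and
\beq
T=\cos\Big(2\sum_I\arctan\frac{\xi}{y_I}\Big)\,.
\eeq
Thus $|T|\le1$ there, and $T(\zeta_j)=(-1)^j$ at $n+1$ points $\zeta_0<\dots<\zeta_n$ of the interval. Lagrange interpolation of $P$ gives, for every $R\in{\cal R}$,
\beq
R(0)=\sum_{j=0}^n c_j\,R(\zeta_j)\,,\qquad c_j=D(\zeta_j)\prod_{l\ne j}\frac{\zeta_l}{\zeta_l-\zeta_j}\,.
\eeq
The sign of $c_j$ is $(-1)^j$, so the choice $R=T$ shows that $\sum_j|c_j|=\cosh G$. The choice $R=\Delta$ then proves Eq.~\eqref{cheb}. The $c_j$ are the same for all $\Delta$, so the bound extends to sums.

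To attain it, take $A_{\alpha I}=v_\alpha\sqrt{w_I}$. Then $\M=\mh-h(z)\,vv^T$ with $h=\sum_I w_I\,z/(z+M_I^2)$. For distinct masses, $h$ can be any element of ${\cal R}$ with $h(0)=0$. Moreover $\Delta=\Delta_0-h\,Q(v)$, where $Q$ is a quadratic form. It is nonzero for an entry, and for a principal minor with $\Delta_0\ne0$. Choosing $Q(v)=\Delta_0$ and $h=1-T/\cosh G$ gives $\Delta=\Delta_0T/\cosh G$, as required.

The next two statements concern the seesaw, with one form factor common to all channels, for instance at a single value of $z$. For sets of flavors $S$ and $S'$, let $\M_{SS'}$ be the corresponding block. Let $\lambda_S$ be the smallest eigenvalue of the block $(\mh\mh^\dagger)_{SS}$, which does not depend on the Majorana phases. Define
\beq
W=\sum_{\alpha,I}M_I\,|\Theta_{\alpha I}|^2\,,\qquad f_{\min}=\min_I|f_I|\,.
\eeq

\begin{enumerate}\setcounter{enumi}{1}
\item In the seesaw, if $|S|+|S'|>n$, then
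\beq\label{rank}
\|\M_{SS'}\|\ \ge\ \frac{f_{\min}\sqrt{\lambda_S\lambda_{S'}}}{W}\,.
\eeq
In particular, for $f_{\min}>0$ the channels in a line of Table~\ref{tab:ladder} cannot all vanish.
\end{enumerate}

This is a quantitative form of Sylvester's rank inequality. We may assume that the right-hand side is positive. Let $A_S$ consist of the rows of $A$ in $S$. The same rows of $\mh$ are $A_SA^T$, and $\|A\|^2\le W$. Therefore $\|x^TA_S\|\ge\sqrt{\lambda_S/W}\,\|x\|$ for all $x$, so $A_S$ has $|S|$ singular values, each at least $\sqrt{\lambda_S/W}$.

The ranges of $A_S^\dagger$ and of $fA_{S'}^T$ are subspaces of $\mathbb C^n$ of dimensions $|S|$ and $|S'|$. They must share a nonzero vector, $v=fA_{S'}^Tx$ with $\|x\|=1$. For this $x$,
\beq
\|\M_{SS'}\,x\|=\|A_Sv\|\ge\sqrt{\lambda_S/W}\;\|v\|\ge\sqrt{\lambda_S/W}\;f_{\min}\sqrt{\lambda_{S'}/W}\,,
\eeq
which is Eq.~\eqref{rank}.

For NO, the matrix $\mh\mh^\dagger$ is at least $\Delta m^2_{21}$ times the projector orthogonal to $\nu_1$. The $\{e,\mu\}$ block of this projector has eigenvalues $1$ and $|U_{\tau1}|^2$. The same argument with $\nu_3$ applies to IO, and we obtain
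\beq\label{lambda}
\lambda_{\{e\}}\ge\lambda_{\{e,\mu\}}\ge
\begin{cases}\Delta m^2_{21}\,|U_{\tau1}|^2>4.6\meV^2\,,&\text{NO}\,,\\
|\Delta m^2_{31}|\,|U_{\tau3}|^2>940\meV^2\,,\quad&\text{IO}\,.\end{cases}
\eeq
For $S=\{e,\mu,\tau\}$, $\lambda_S$ is the square of the lightest mass.

\begin{table}[t]
\tabcolsep 8pt
\begin{tabular}{c|cc|l}
\hline\hline
$n$ & $S$ & $S'$ & Channels\\
\hline
1 & $e$ & $e$ & $ee$\\
2 & $e$ & $e,\mu$ & $ee,\ \mu e$\\
3 & $e,\mu$ & $e,\mu$ & $ee,\ \mu e,\ \mu\mu$\\
4 & $e,\mu$ & $e,\mu,\tau$ & all but $\tau\tau$\\
5 & $e,\mu,\tau$ & $e,\mu,\tau$ & all six\\
\hline\hline
\end{tabular}
\caption{Channels that cannot all vanish in the seesaw with $n$ singlets and a common form factor. The last two lines require a nonzero lightest neutrino mass.}
\label{tab:ladder}
\end{table}

\begin{enumerate}\setcounter{enumi}{2}
\item For distinct nonzero $f_I$ and generic $\mh$, each line of Table~\ref{tab:ladder} fails with one more singlet. For $n=3$ and $S=S'=\{e,\mu\}$, the power of $W$ in Eq.~\eqref{rank} is optimal.
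\end{enumerate}

A generic $\mh$ can be written as $CC^T$ with $C$ lower triangular. For two singlets, $\mh$ has rank two and $C$ has two columns. Take $A=CO$ with $OO^T=1$, so that $\M=C\,(OfO^T)\,C^T$. With $e_I$ the unit vectors of $\mathbb C^n$ and $r_I^2=f_I/f_{I+1}$, let
\beq\label{ovec}
o_I=\frac{e_I+ir_I\,e_{I+1}}{\sqrt{1-r_I^2}}\,,\qquad o'_I=\frac{ir_I\,e_I-e_{I+1}}{\sqrt{1-r_I^2}}\,.
\eeq
These satisfy $o_I^To_I=o_I'^To'_I=1$ and $o_I^To'_I=o_I^Tfo_I=0$. For $n=2,\dots,6$, choose the rows of $O$ to be, respectively,
\beq
(o_1,o_1')\,,\quad(o_1,e_3,o_1')\,,\quad(o_1,o_3,o_1')\,,\quad(o_1,o_3,e_5)\,,\quad(o_1,o_3,o_5)\,.
\eeq
Then $OfO^T$ vanishes in the positions listed in line $n-1$ of the table. Since $C$ is lower triangular, so does $\M$.

For the second claim, the vector $w=(\sqrt{f_2-f_3},\sqrt{f_3-f_1},\sqrt{f_1-f_2})^T$ obeys $w^Tw=w^Tfw=0$. As $fw$ is not parallel to $w$, the projective line $x^Tfw=0$ meets the conic $x^Tx=0$ at a second point $w'$. We normalize it to $w^Tw'=1$. Write the $\{e,\mu\}$ block of $\mh$ as $B\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)B^T$, and take $A_S=B\,(\varepsilon w',\,w/\varepsilon)^T$. The $\tau$ row of $A$ is a combination of these two rows and $w\times w'$, with coefficients that are fixed by $\mh$ and independent of $\varepsilon$. As $\varepsilon\to0$, we have $\M_{SS}={\cal O}(\varepsilon^2)$ and $W={\cal O}(\varepsilon^{-2})$.

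\section{Exact relations for two singlets}
\label{sec:two}

The processes paired in Ref.~\cite{DGGL}, \znbb and $\mu^-\to e^+$ conversion, have different form factors. For the seesaw with two singlets we can allow for this in full generality. Let $f_I$ refer to \znbb, and let $g_I$ be the same quantities for conversion. They may be complex, and we assume $0<|f_1|\le|f_2|$. If $a$ and $b$ are the $e$ and $\mu$ rows of $A$, then
\beq
\M_{ee}=f_1a_1^2+f_2a_2^2\,,\qquad \M_{\mu e}=g_1a_1b_1+g_2a_2b_2\,.
\eeq
The lightest neutrino is massless in this model, and $m_{ee}>0$, as we check below. If $f_1=f_2$, then $\M_{ee}=f_1\mh_{ee}$ cannot vanish. We therefore take $f_1\ne f_2$, and also $g_1\ne g_2$.

\subsection{A sum rule}

Define $\rho$ and $\gamma$ by $g_I=\gamma+\rho f_I$, and let $\omega^2=\mh_{\mu e}^2-\mh_{ee}\mh_{\mu\mu}$. The modulus of $\omega$ is fixed by oscillation data,
\beq\label{omega}
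|\omega|=\begin{cases}\sqrt{m_2m_3}\;|U_{\tau1}|\,,\quad&\text{NO}\,,\\ \sqrt{m_1m_2}\;|U_{\tau3}|\,,&\text{IO}\,.\end{cases}
\eeq
With $x=\M_{ee}/\mh_{ee}$, the two amplitudes obey
\beq\label{sumrule}
\M_{\mu e}=(\gamma+\rho x)\,\mh_{\mu e}\pm\rho\,\omega\sqrt{(f_1-x)(f_2-x)}\,.
\eeq
The singlet mixings have dropped out.

To derive this, let $d=a_1b_2-a_2b_1$. From $\mh=AA^T$ we have $d^2=-\omega^2$ and
\beq\label{bfroma}
\mh_{ee}\,b=\mh_{\mu e}\,a+d\,(-a_2,\,a_1)\,.
\eeq
It follows that
\beq
\sum_If_I\,a_Ib_I=x\,\mh_{\mu e}+d\,(f_2-f_1)\,a_1a_2/\mh_{ee}\,.
\eeq
Solving $a_1^2+a_2^2=\mh_{ee}$ and $f_1a_1^2+f_2a_2^2=x\,\mh_{ee}$ gives
\beq\label{asq}
(f_2-f_1)\,a_1^2=(f_2-x)\,\mh_{ee}\,,\qquad(f_2-f_1)\,a_2^2=(x-f_1)\,\mh_{ee}\,.
\eeq
Inserting these in $\M_{\mu e}=\gamma\,\mh_{\mu e}+\rho\sum_If_Ia_Ib_I$ yields Eq.~\eqref{sumrule}. Conversely, Eqs.~\eqref{asq} and \eqref{bfroma} construct $a$ and $b$ for any $x$ and either sign. The $\tau$ row is then fixed because $\mh$ has rank two.

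\subsection{Using \texorpdfstring{$\M_{ee}$}{Mee} to bound \texorpdfstring{$\M_{\mu e}$}{Mmue}}

Introduce
\beq
t=\frac{\gamma}{\rho\sqrt{f_1f_2}}\,,\qquad L=\min_\pm\big|\omega\pm t\,\mh_{\mu e}\big|\,.
\eeq
By Eq.~\eqref{sumrule}, the mixings can be tuned to cancel both amplitudes if and only if $L=0$.

Now suppose that \znbb is suppressed, with $\epsilon=|x/f_1|<1$. Both $1-x/f_1$ and $1-x/f_2$ lie in the disk of radius $\epsilon$ around $1$. So does their geometric mean, since the logarithm maps this disk to a convex set. Using also $|x|\le\epsilon\,|f_1f_2|^{1/2}$, we find
\beq\label{tradeoff}
|\M_{\mu e}|\ \ge\ |\rho|\,|f_1f_2|^{1/2}\,\big[L-\epsilon\,(|\omega|+m_{\mu e})\big]\,.
\eeq

It remains to bound $L$ for all phases. For NO, up to overall phases, write
\beq
(\sqrt{m_2}\,U_{e2},\sqrt{m_3}\,U_{e3})=(p,\,qe^{i\phi})\,,\qquad(\sqrt{m_2}\,U_{\mu2},\sqrt{m_3}\,U_{\mu3})=(r,\,ue^{i\psi})\,,
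\eeq
with $p,q,r,u>0$, and let $\kappa=(p^2-q^2)(u^2-r^2)$. This is positive because $\nu_2$ dominates $m_{ee}$ while $\nu_3$ dominates $m_{\mu\mu}$. From $m_{\mu e}=|pr+que^{i(\phi+\psi)}|$ and $|\omega|=|pue^{i\psi}-qre^{i\phi}|$ we get
\beq
m_{\mu e}^2-|\omega|^2=-\kappa+4pqru\cos\phi\cos\psi\,.
\eeq
The real vectors $(p^2-q^2,\,2pq\cos\phi)$ and $(u^2-r^2,\,2ru\cos\psi)$ have lengths $m_{ee}$ and $m_{\mu\mu}$. The Cauchy--Schwarz inequality therefore gives
\beq
m_{ee}\,m_{\mu\mu}\ \ge\ \kappa+4pqru\cos\phi\cos\psi\ =\ 2\kappa+m_{\mu e}^2-|\omega|^2\,.
\eeq
Consequently,
\beq
\big(|\omega+\mh_{\mu e}|+|\omega-\mh_{\mu e}|\big)^2=2\big(|\omega|^2+m_{\mu e}^2+m_{ee}m_{\mu\mu}\big)\ \ge\ 4\,(m_{\mu e}^2+\kappa)\,.
\eeq
By the triangle inequality, the sum in parentheses on the left is at most $2L+2\sigma\,m_{\mu e}$, where $\sigma=(|1+t|+|1-t|)/2\ge1$. Hence
\beq\label{LNO}
L\ \ge\ \sqrt{m_{\mu e}^2+\kappa}-\sigma\,m_{\mu e}\qquad\text{(NO)}\,.
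\eeq
This is positive inside an ellipse in the complex $t$ plane with foci at $\pm1$. The ellipse contains the whole real segment $-1\le t\le1$, on which $\sigma=1$.

For IO, the Cauchy--Schwarz inequality and unitarity give
\beq
m_{\mu e}^2\le m_2^2\,(1-|U_{e3}|^2)(1-|U_{\mu3}|^2)=\frac{m_2}{m_1}\,\big(1+s_{13}^2\tan^2\theta_{23}\big)\,|\omega|^2\,.
\eeq
With Table~\ref{tab:values}, this implies $m_{\mu e}<1.03\,|\omega|$ and
\beq\label{LIO}
L\ \ge\ (1-1.03\,|t|)\,|\omega|\qquad\text{(IO)}\,.
\eeq

\subsection{Form factors}

A simple sufficient condition for $-1\le t\le1$ is that the $f_I$ and $g_I$ are positive and
\beq\label{cond}
\frac{g_1}{g_2}\le\sqrt{\frac{f_1}{f_2}}\,.
\eeq
Indeed, with $X=\sqrt{f_1/f_2}<1$ and $Y=g_1/g_2$, we have $t=(Y-X^2)/[X(1-Y)]$. This increases from $-X$ to $1$ as $Y$ goes from $0$ to $X$. In addition,
\beq\label{rhobound}
\rho\sqrt{f_1f_2}=\frac{g_2\,(1-Y)\,X}{1-X^2}\ \ge\ \frac{g_2X}{1+X}\ \ge\ \frac{g_1}2\,.
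\eeq

Consider the usual interpolation $K=\Lambda^2/(\Lambda^2+M^2)$~\cite{Faessler}, with scales $\Lambda_e$ for \znbb and $\Lambda_\mu$ for conversion. Then $g^2/f$ increases with $M$ if $\Lambda_\mu^2\ge\Lambda_e^2/2$. In that case Eq.~\eqref{cond} holds for all singlet masses. Explicitly,
\beq
t=\big(\Lambda_e^2/\Lambda_\mu^2-1\big)\sqrt{f_1f_2}\,.
\eeq
The true conversion matrix element has an absorptive part~\cite{Domin}. Equations~\eqref{sumrule}, \eqref{tradeoff}, \eqref{LNO} and \eqref{LIO} allow for it through a complex $t$. Computing $t$ for given nuclei is a nuclear structure problem that we do not address.

\section{\texorpdfstring{$\M_{\mu e}$, $\M_{\mu\mu}$}{Mmue, Mmumu} and the no-lose theorems}
\label{sec:nolose}

\subsection{Any number of singlets}

Statement 1 carries any lower bound on a sum of the $m_{\alpha\beta}$ over to the theory with singlets. In particular, the bound of Ref.~\cite{DGGL} survives at their central values, divided by $\cosh G$. For a result that covers all of Table~\ref{tab:values}, we use the pair $ee$, $\mu\mu$. It is known that these two entries cannot both vanish~\cite{FGM,DGGL}, and an elementary estimate makes this quantitative.

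For NO, Eq.~\eqref{Ubounds} and the triangle inequality give
\beq
m_{\mu\mu}\ge0.425\,m_3-0.575\,m_2\,,\qquad m_{ee}\ge0.655\,m_1-0.32\,m_2-0.025\,m_3\,,
\eeq
with $m_3^2-m_2^2\ge2373\meV^2$. If $m_1\le12\meV$, then $m_2<14.87\meV$ and the first bound exceeds $13\meV$. If $m_1>12\meV$, then $m_2-m_1<2.87\meV$, and the two bounds add to
\beq
0.4\,m_3-0.24\,m_2-0.655\,(m_2-m_1)\ \ge\ 0.32\sqrt{m_3^2-m_2^2}-1.9\meV\ >\ 13\meV\,.
\eeq
For IO, the same bound on $m_{ee}$ exceeds $14\meV$, since $m_3<m_1$, $m_1>48.7\meV$ and $m_2-m_1<0.8\meV$.

We conclude that, for either ordering, any lightest mass, any number of singlets and any mixing,
\beq\label{nolose1}
\max_{z_1\le z\le z_2}\Big(|\M_{ee}(z)|+|\M_{\mu\mu}(z)|\Big)\ \ge\ \frac{m_{ee}+m_{\mu\mu}}{\cosh G}\ >\ \frac{13\meV}{\cosh G}\,.
\eeq
The \nuMSM is the case $n=0$, where $G=0$. For distinct singlet masses, the first inequality is saturated by the example of Section~\ref{sec:general} with $v_e^2=\mh_{ee}$ and $v_\mu^2=\mh_{\mu\mu}$. Its dependence on the number and masses of the singlets therefore cannot be improved.

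As an illustration, take $\sqrt{z_1}=100$\,GeV, $\sqrt{z_2}=1$\,TeV, and three singlets above $500$\,GeV. Then $\cosh G<2.04$, and the bound exceeds $6.3\meV$ however the mixings are tuned.

For large $G$ it helps to add the $\mu e$ channel. Applying Statement 1 to the $\{e,\mu\}$ minor shows that one of the three amplitudes reaches $|\omega|/\sqrt{2\cosh G}$ in the interval, where again $\omega^2=\mh_{\mu e}^2-\mh_{ee}\mh_{\mu\mu}$. If $\omega\ne0$, only the square root of the suppression factor appears.

\subsection{Three singlets}

In the seesaw with three singlets, one virtuality is enough. Equations~\eqref{rank} and \eqref{lambda} give, for either ordering and any lightest mass,
\beq\label{nolose2}
\sqrt{|\M_{ee}|^2+2|\M_{\mu e}|^2+|\M_{\mu\mu}|^2}\;\sum_{\alpha,I}M_I\,|\Theta_{\alpha I}|^2\ >\ \frac{4.6\meV^2}{1+z/M_1^2}\,.
\eeq
The three amplitudes never vanish together, and they can be made small only by making the singlet mixing large. This result needs a common form factor, so it does not apply to a combination of different nuclear processes.

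\subsection{Two singlets}

For NO with $m_1=0$, we have $8.48<m_2/{\rm meV}<8.78$ and $49.4<m_3/{\rm meV}<51$. Equation~\eqref{Ubounds} then gives
\begin{gather}
m_{ee}\ge p^2-q^2>1.1\meV\,,\qquad u^2-r^2>16.8\meV\,,\qquad \kappa>18\meV^2\,,\nonumber\\
m_{\mu e}\le pr+qu<9.7\meV\,,\qquad 5.2\meV<|\omega|<11.4\meV\,.
\end{gather}
The right-hand side of Eq.~\eqref{LNO} decreases with $m_{\mu e}$, so $L>(10.58-9.7\,\sigma)\meV$. Thus \znbb and $\mu^-\to e^+$ conversion cannot both vanish if $\sigma\le1.09$. Under condition~\eqref{cond}, Eqs.~\eqref{tradeoff} and \eqref{rhobound} yield
\beq\label{nolose3}
\frac{2\,|\M_{\mu e}|}{g_1}+\frac{20\,|\M_{ee}|}{f_1}\ >\ 0.88\meV\,.
\eeq
For $\epsilon\ge1$ the second term alone exceeds this bound, so no restriction on $\epsilon$ remains. The factors $f_1$ and $g_1$ become small when the lighter singlet is far below the nuclear momentum scale, reflecting the screening of Ref.~\cite{Blennow}.

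For IO, $|\omega|>30\meV$, and Eq.~\eqref{LIO} shows that the two processes cannot both vanish if $|t|\le0.97$.

The result is simplest for equal form factors, where $\rho=1$ and $t=0$. If the singlets cancel \znbb, the conversion amplitude is then fixed, independently of the Majorana phase:
\beq
|\M_{\mu e}|=|f_1f_2|^{1/2}\,|\omega|\ >\ |f_1f_2|^{1/2}\times\begin{cases}5.2\meV\,,\quad&\text{NO}\,,\\30\meV\,,&\text{IO}\,.\end{cases}
\eeq

This pair of processes cannot exclude three singlets, even with different form factors. For generic $\mh$, the choice $a=\sqrt{\mh_{ee}}\;o_1$ from Eq.~\eqref{ovec} cancels $\M_{ee}$. For $g_1\ne g_2$, the linear equations $\M_{\mu e}=0$ and $a^Tb=\mh_{\mu e}$ fix $b_1$ and $b_2$, and $b^Tb=\mh_{\mu\mu}$ fixes $b_3$. A combination of $a$, $b$ and $a\times b$ supplies the $\tau$ row.

\section{Conclusion}
\label{sec:conclusion}

The no-lose theorem of Ref.~\cite{DGGL} extends from the \nuMSM to theories with singlet neutrinos at any mass scale. For all phases, and throughout the ranges of Table~\ref{tab:values}, we have shown the following.
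\begin{enumerate}
\item With any number of singlets, the maximum of an LNV amplitude over a range of virtualities is at least its \nuMSM value divided by $\cosh G$. This factor is optimal and does not depend on the mixing. The $ee$ and $\mu\mu$ channels then give Eq.~\eqref{nolose1}.

\item At a single virtuality, the $ee$, $\mu e$ and $\mu\mu$ channels can exclude the seesaw with three singlets, through Eq.~\eqref{nolose2}, but not with four. For three massive light neutrinos, cancelling all six channels takes six singlets.

\item With two singlets, \znbb and $\mu^-\to e^+$ conversion obey the sum rule~\eqref{sumrule}. If their form factors satisfy $\sigma\le1.09$ (NO) or $|t|\le0.97$ (IO), hiding the first process forces the second to occur.
\end{enumerate}
A calculation of both nuclear matrix elements as functions of the exchanged mass would determine $t$, and with it the range of singlet masses to which the last result applies.

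\end{document}
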